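\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.3cm,right=2.3cm,top=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\ww}{\boldsymbol{w}}
\newcommand{\UU}{\boldsymbol{U}}
\newcommand{\ff}{\boldsymbol{f}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\n}{\boldsymbol{n}}
\newcommand{\Vs}{\mathbf{V}_\sigma}
\newcommand{\Hs}{\mathbf{H}_\sigma}
\newcommand{\A}{\mathbf{A}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\io}{\int_\Omega}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
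\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Global Regularity for the 3D Navier-Stokes-Allen-Cahn System]
{Global Regularity for the Three-Dimensional\\ Mass-Conserving Navier-Stokes-Allen-Cahn System\\ with Large Density Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the mass-conserving Navier-Stokes-Allen-Cahn system with unmatched densities, constant viscosity and the Flory-Huggins potential in a bounded smooth domain $\Omega\subset\mathbb R^3$. The width of the interface is assumed to lie below a threshold that does not depend on the initial data. For initial data of arbitrary size, we prove that a global strong solution exists if the density of the light fluid is zero, or is sufficiently small in terms of the data. If this density is positive, the solution is unique among weak solutions and stays uniformly away from the pure states. For general unmatched densities, we show that a strong solution can only break down by reaching the pure light phase. In particular, strict separation implies regularity of the velocity. The proofs rest on a scale-invariant estimate of the convective term, which is derived from the Allen-Cahn equation.
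\end{abstract}

\maketitle

\section{Introduction}

In the Diffuse Interface description of a binary fluid, the two components are separated by a layer of small width $\varepsilon>0$, across which the difference $\phi\in[-1,1]$ of their volume fractions varies continuously. Many mixtures of interest, such as a liquid and a gas, have very different densities $\rho_1>\rho_2$. A model for this situation was derived by Jiang, Li and Liu \cite{JLL} through an energetic variational approach (see also \cite{GKL}). Its mass-conserving version was introduced by Giorgini, Grasselli and Wu \cite{GGW}. For a constant viscosity $\nu>0$, the resulting Navier-Stokes-Allen-Cahn (NSAC) system reads
\begin{equation}\label{NSAC}
\begin{cases}
\rho(\phi)(\partial_t\uu+\uu\cdot\nabla\uu)-\nu\Delta\uu+\nabla P=-\sigma\varepsilon\dv(\nabla\phi\otimes\nabla\phi),\\
\dv\uu=0,\\
\varepsilon(\partial_t\phi+\uu\cdot\nabla\phi)+m\Big(\mu+\rho'(\phi)\dfrac{|\uu|^2}{2}-\xi\Big)=0,\\
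\mu=\sigma\big(-\varepsilon\Delta\phi+\varepsilon^{-1}\Psi'(\phi)\big),
\end{cases}
\quad\text{in }\Omega\times(0,T),
\end{equation}
subject to
\begin{equation}\label{bic}
\uu=\mathbf 0,\quad\partial_{\n}\phi=0\quad\text{on }\partial\Omega\times(0,T),\qquad(\uu,\phi)|_{t=0}=(\uu_0,\phi_0)\quad\text{in }\Omega.
\end{equation}
Here $\Omega\subset\mathbb R^3$ is a bounded smooth domain, $\sigma>0$ is the capillary coefficient and $m>0$ is the mobility. The multiplier $\xi(t)$ is the spatial mean of $\mu+\rho'(\phi)|\uu|^2/2$, so that the mean $\overline\phi$ is conserved. The density and the Flory-Huggins potential are
\begin{gather*}
\rho(\phi)=\rho_1\frac{1+\phi}2+\rho_2\frac{1-\phi}2,\qquad \Psi(\phi)=F(\phi)-\frac{\theta_0}2\phi^2,\\
F(\phi)=\frac\theta2\big[(1+\phi)\ln(1+\phi)+(1-\phi)\ln(1-\phi)\big],\qquad 0<\theta<\theta_0 .
\end{gather*}
Thus $\phi=-1$ is the pure light phase.

The existence of global weak solutions in three dimensions, and of global strong solutions in two dimensions, was proved in \cite{JLL} for the Landau potential without mass constraint. The same results were obtained in \cite{GGW} for \eqref{NSAC}, also with variable viscosity. In two dimensions, \cite{GGW} further establishes uniqueness and strict separation from the pure states when $|\rho_1-\rho_2|$ is small in terms of the data. The three-dimensional theory beyond weak solutions is left open there. For the model of \cite{JLL}, classical solutions in three dimensions are known locally in time and near equilibrium \cite{JLM}. For NSAC systems in which the density is an independent unknown, we refer to \cite{LY} for global solutions with small data and to \cite{LDH} for a blow-up criterion. The picture is similar for the Cahn-Hilliard model of \cite{AGG}, where the velocity is known to be regular for short times \cite{G}, for large times \cite{AGGi}, and for small data \cite{GLW}. Large global solutions of the inhomogeneous Navier-Stokes equations were found in \cite{HLZ}, by taking a large density and a viscosity that grows superlinearly with it.

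At first sight little more can be expected, since \eqref{NSAC} contains the full convective term and its energy is supercritical in three dimensions. The aim of this paper is to show that a large difference of the densities has a strong regularizing effect. We work under the condition
\begin{equation}\label{thin}
K\varepsilon\le\min\Big\{m^2\sigma\rho_1,\ \frac{\nu^2}{\sigma\rho_1}\Big\},
\end{equation}
where $K$ depends only on $\Omega$ and on an upper bound $q<1$ for $\rho_2/\rho_1$. This condition involves neither the initial data nor $\theta,\theta_0$. For given $\rho_1,\nu,\sigma,m$, it holds for every sufficiently thin interface. Our results are the following.
\begin{itemize}
\item[(1)] For every regular initial datum, \emph{of any size}, there is a global strong solution if $\rho_2>0$ is small enough in terms of the datum. It is uniformly separated from $\pm1$, and every weak solution with the same datum coincides with it (Theorem \ref{main}).
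\item[(2)] If $\rho_2=0$, a global strong solution exists for \emph{all} regular initial data (Theorem \ref{vac}).
\item[(3)] For any $0<\rho_2\le q\rho_1$, a strong solution can be continued as long as $\ln(1+\phi)\in L^r(0,T;L^p(\Omega))$ with $\frac2r+\frac3p=2$, $p>\frac32$. No condition is imposed on $\uu$ (Theorem \ref{crit}).
\end{itemize}
In (1) and (2) the heavy fluid may fill almost all of $\Omega$, and its initial Reynolds number is arbitrary. To the best of our knowledge, these are the first global regularity results for general large data for a three-dimensional NSAC system with Newtonian viscosity.

Let us describe the mechanism. The term $\rho'(\phi)|\uu|^2/2$ is the source of the smallness condition in \cite{GGW}, where it is estimated as a perturbation. However, it has a sign: it converts heavy fluid into light fluid wherever the speed is high. The function $s=1+\phi$ is thus a bounded solution of a heat equation with a sink proportional to $|\uu|^2$. This restricts $|\uu|^2$ at the critical scaling, except where $s$ is so small that the sink is balanced by $F'(\phi)$. At such points the density is essentially $\rho_2$.

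To exploit this, we test the Allen-Cahn equation with $s^{1/2}|\nabla\uu|^2$. This bounds the convective term of the heavy fluid \emph{linearly} by the dissipation of the $H^1$ estimate for $\uu$. The step is a parabolic relative of the classical derivation of Hardy inequalities from positive supersolutions (see, e.g., \cite{Simon}). The capillary force must then be estimated with the degenerate weight $1/\rho$. For this we use an inequality of Lions-Villani type \cite{LV}, and an $L^3$ estimate for the sum $\rho'(\phi)|\uu|^2/2+F'(\phi)$ that retains the cancellation between its two terms.

We stress that the term responsible for this effect is not frame invariant (cf. \cite{AGG,GGW}). Our results are specific to the model \eqref{NSAC}, and they make no claim on the Navier-Stokes equations for a single fluid.

\smallskip
\textbf{Plan of the paper.} Section \ref{S2} contains the notation and some tools. In Section \ref{S3} we prove weak-strong uniqueness. Section \ref{S4} is devoted to the main results. Some open problems are collected in Section \ref{S5}.

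\section{Preliminaries}\label{S2}

\subsection{Function spaces and scaling}
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\|\cdot\|=\|\cdot\|_2$, and $|f|_p=|\Omega|^{-1/p}\|f\|_p$. The mean of $f$ is $\overline f$, and $f_\pm=\max\{\pm f,0\}$. The spaces $\Hs$ and $\Vs$ are the closures of the solenoidal test fields in $L^2$ and $H^1$, and $\A$ is the Stokes operator. We set $Q_T=\Omega\times(0,T)$ and
$$W^{2,1}_p(Q_T)=L^p(0,T;W^{2,p}(\Omega))\cap W^{1,p}(0,T;L^p(\Omega)).$$
A dot denotes the material derivative $\partial_t+\uu\cdot\nabla$.

We replace $t,\ \uu,\ \rho_i,\ \nu,\ \Psi$ by $m\sigma t,\ \uu/(m\sigma),\ m^2\sigma\rho_i/\varepsilon,\ m\nu/\varepsilon,\ \Psi/\varepsilon^2$. This reduces \eqref{NSAC} to the case $\sigma=m=\varepsilon=1$, which we assume from now on. Condition \eqref{thin} becomes
\begin{equation}\label{thin2}
K\le\rho_1\le\nu^2/K.
\end{equation}
We always suppose $\rho_1>\rho_2\ge0$, and we define
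$$b=\frac{\rho_1-\rho_2}2,\qquad s=1+\phi,\qquad V=\frac b2|\uu|^2,\qquad W=-F'(\phi)=\frac\theta2\ln\frac{2-s}s,\qquad S=V-W.$$
Then $\rho=\rho_2+bs$. After a change of the pressure, the system takes the form
\begin{align}
&\rho\dot\uu-\nu\Delta\uu+\nabla P=-\Delta\phi\nabla\phi,\qquad\dv\uu=0,\label{NS}\\
&\dot\phi-\Delta\phi+S=\overline S+\ell,\qquad \ell=\theta_0(\phi-\overline\phi),\quad|\ell|\le2\theta_0.\label{AC}
\end{align}
Testing \eqref{NS} with $\uu$ and \eqref{AC} with $\dot\phi$, regular solutions are seen to satisfy
\begin{equation}\label{energy}
\ddt E+\nu\|\nabla\uu\|^2+\|\dot\phi\|^2=0,\qquad E=\io\Big(\frac\rho2|\uu|^2+\frac12|\nabla\phi|^2+\Psi(\phi)\Big).
\end{equation}

\subsection{Analytic tools}
We use three standard facts. For the first two, see \cite{LSU,PS}.

\smallskip
\textbf{Embeddings.} If $z\in W^{2,1}_p(Q_T)$ and $r<\infty$, then $z\in L^r(Q_T)$ for $\frac1r\ge\frac1p-\frac25$, and $\nabla z\in L^r(Q_T)$ for $\frac1r\ge\frac1p-\frac15$. If $p>\frac52$, then $z$ is H\"older continuous on $\overline{Q_T}$.

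\smallskip
\textbf{The heat equation.} For $p=3,4$, let $X_p\subset W^{2-2/p,p}(\Omega)\subset W^{1,4}(\Omega)$ be the trace space of the Neumann Laplacian $\Delta_N$. It is normed by $\|z\|_p+\|\Delta e^{t\Delta_N}z\|_{L^p(Q_1)}$. If $\partial_{\n}z=0$ and $T\le2$, then
\begin{equation}\label{MR}
\sup_{[0,T]}\|z\|_{X_p}+\|z\|_{W^{2,1}_p(Q_T)}\le c(\Omega)\big(\|z(0)\|_{X_p}+\|\partial_tz-\Delta z\|_{L^p(Q_T)}\big).
\end{equation}
Since $\|e^{t\Delta_N}f\|_3\le ct^{-1/4}\|f\|$ for $t\le1$, we have $\|z\|_{X_3}\le c\|z\|_{H^2}$ whenever $\partial_{\n}z=0$.

\smallskip
\textbf{The Stokes system} \cite[Section 3]{D}. Let $2\le p\le3$. Let $\varrho\ge\varrho_*>0$ belong to $L^\infty(0,T;W^{1,4}(\Omega))$ and be H\"older continuous on $\overline{Q_T}$. For $\ff\in L^p(Q_T)$ and $\vv_0\in H^2\cap\Vs$, the problem
\begin{equation}\label{Stokes}
\varrho\,\partial_t\vv-\nu\Delta\vv+\nabla P=\ff,\qquad\dv\vv=0,\qquad\vv|_{\partial\Omega}=\mathbf 0,\qquad\vv(0)=\vv_0
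\end{equation}
has a solution in $W^{2,1}_p(Q_T)$, bounded in terms of $T,\nu,\varrho_*,\Omega$ and the above norms of $\varrho,\ff,\vv_0$. Testing with $\partial_t\vv$ shows that it is the only solution in $W^{2,1}_2(Q_T)$.

\smallskip
The next lemma is a version of the inequality of \cite{LV}.

\begin{lemma}\label{LVlem}
If $z\in W^{2,3}(\Omega)$, $\min z>0$ and $\partial_{\n}z=0$, then $\io z^{-3}|\nabla z|^6\le c\io|\nabla^2z|^3$ with an absolute constant $c$.
\end{lemma}
\begin{proof}
Integration by parts and H\"older's inequality give
\[\io\frac{|\nabla z|^6}{z^3}=\frac12\io\frac{\dv(|\nabla z|^4\nabla z)}{z^2}\le c\Big(\io\frac{|\nabla z|^6}{z^3}\Big)^{2/3}\|\nabla^2z\|_3.\qedhere\]
\end{proof}

The mass constraint will be used as follows.

\begin{lemma}\label{mass}
Let $|\phi|<1$ a.e. and $|\overline\phi|\le1-\eta$, with $\eta\in(0,1)$. Define $\lambda\in(0,1)$ by $\lambda^2=\frac{2-\eta}{2-\eta/2}$.
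\begin{itemize}
\item[(i)] Each of the two sets $\{\pm\phi>1-\eta/2\}$ has measure at most $\lambda^2|\Omega|$.
\item[(ii)] If $0\le Z\le F'(\phi)_+$ or $0\le Z\le F'(\phi)_-$, then $\overline Z\le\lambda|Z|_p+F'(1-\eta/2)$ for $2\le p\le\infty$.
\item[(iii)] If $\|\nabla\phi\|\le R$, then $\io(1-\phi^2)\ge c(\Omega,\eta,R)>0$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) is Chebyshev's inequality for $1\pm\phi$, and (ii) follows from (i) by H\"older's inequality. If (iii) failed, compactness would give a function in $H^1(\Omega)$ with values in $\{-1,1\}$ and mean in $(-1,1)$. This is impossible, because $\Omega$ is connected.
\end{proof}

\section{Mass-Conserving NSAC System: Weak-Strong Uniqueness}\label{S3}

In this section $\rho_2>0$, and \eqref{thin} is not needed. We call an initial datum \emph{regular} if
$$\uu_0\in H^2\cap\Vs,\qquad\phi_0\in W^{2,4}(\Omega),\qquad\partial_{\n}\phi_0=0,\qquad\|\phi_0\|_\infty<1.$$
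A \emph{strong solution} on $[0,T]$ is a solution of \eqref{NSAC}-\eqref{bic} with
$$\uu\in W^{2,1}_3(Q_T),\qquad\phi\in W^{2,1}_4(Q_T),\qquad\max_{\overline{Q_T}}|\phi|<1.$$
In particular, $\uu$ is bounded.

\emph{Weak solutions} are understood as in \cite[Theorem 3.1]{GGW}, where their global existence is proved. They satisfy $|\phi|<1$ a.e., $\partial_{\n}\phi=0$, and
\begin{gather*}
\uu\in C_w([0,T];\Hs)\cap L^2(0,T;\Vs),\qquad\phi\in C_w([0,T];H^1)\cap L^{4/3}(0,T;H^2),\\
\partial_t\phi,\ F'(\phi)\in L^{4/3}(0,T;L^2).
\end{gather*}
The initial data are attained, \eqref{AC} holds a.e., and
\begin{equation}\label{weak}
\ddt\io\rho\uu\cdot\vv=\io\big(b\,\partial_t\phi\,\uu-\rho\,\uu\cdot\nabla\uu-\Delta\phi\nabla\phi\big)\cdot\vv-\nu\io\nabla\uu:\nabla\vv\qquad\forall\,\vv\in\Vs.
\end{equation}
The right-hand side defines an element of $L^1(0,T;\Vs')$. Finally, the integral of \eqref{energy} over $(0,t)$ holds with ``$\le$''.

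\begin{theorem}[Weak-strong uniqueness]\label{WS}
Let $(\UU,\Phi)$ be a strong solution on $[0,T]$. Then every weak solution $(\uu,\phi)$ with the same initial datum coincides with it on $[0,T]$. In particular, strong solutions are unique.
\end{theorem}

\begin{proof}
We use the relative energy method, as was done in \cite{HM} for matched densities. Set $\ww=\uu-\UU$, $\psi=\phi-\Phi$, $\rho=\rho(\phi)$, and
\begin{gather*}
\ba=\partial_t\UU+\UU\cdot\nabla\UU,\qquad G=\partial_t\Phi+\UU\cdot\nabla\Phi,\qquad\gamma=\dot\phi-G,\\
d=F'(\phi)-F'(\Phi),\qquad\zeta=-\Delta\psi+d .
\end{gather*}
Then $\overline\psi=\overline\gamma=0$, and
\begin{equation}\label{gam}
\partial_t\psi=\gamma-\ww\cdot\nabla\phi-\UU\cdot\nabla\psi,\qquad\gamma+\zeta-\theta_0\psi+\tfrac b2|\ww|^2+b\,\UU\cdot\ww\ \text{ is constant in }x.
\end{equation}
In this proof, constants may depend on both solutions. The relative energy
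$$\cE=\io\Big(\frac\rho2|\ww|^2+\frac12|\nabla\psi|^2+F(\phi)-F(\Phi)-F'(\Phi)\psi\Big)$$
is bounded, and it controls $\|\ww\|^2+\|\psi\|_{H^1}^2$.

\smallskip
\textbf{Relative energy inequality.} The difference $\cE-E(\uu,\phi)$ is absolutely continuous. Indeed, \eqref{weak} may be tested with $\UU\in C([0,T];\Vs)\cap H^1(0,T;\Hs)$, and $\partial_t\Phi,\Delta\Phi\in L^4(0,T;L^2)$. For $E(\uu,\phi)$ we use the energy inequality. By \eqref{AC}, its dissipation can be written at almost every time as
$$-\nu\|\nabla\uu\|^2-\|\dot\phi\|^2=\Big[\io\dot\phi V-\nu\|\nabla\uu\|^2-\io\Delta\phi\nabla\phi\cdot\uu\Big]+\io\mu\,\partial_t\phi.$$
We add the derivative of $\io\rho(\frac12|\UU|^2-\uu\cdot\UU)$ to the bracket, and use the equation for $\UU$. We add the derivatives of the remaining terms to the last integral. This gives $\cE(t)\le\int_0^t(\Gamma_1+\Gamma_2)$, where
\begin{align*}
\Gamma_1&=-\nu\|\nabla\ww\|^2+\io\Big(\frac b2\dot\phi|\ww|^2-\big(\rho\,\ww\cdot\nabla\UU+b\psi\ba+\Delta\psi\nabla\phi+\Delta\Phi\nabla\psi\big)\cdot\ww\Big),\\
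\Gamma_2&=\io\zeta\,\partial_t\psi+\io\partial_t\Phi\,\big(d-F''(\Phi)\psi\big).
\end{align*}
Using \eqref{gam} and $\io d\,\ww\cdot\nabla\phi=-\io F'(\Phi)\ww\cdot\nabla\psi$, we obtain
\begin{align}
\Gamma_1+\Gamma_2={}&-\nu\|\nabla\ww\|^2-\|\gamma\|^2+\io\gamma\,(\theta_0\psi-b\,\UU\cdot\ww)\notag\\
&+\io\Big(\frac b2G\ww-\rho\,\ww\cdot\nabla\UU-b\psi\ba+(F'(\Phi)-\Delta\Phi)\nabla\psi\Big)\cdot\ww\notag\\
&-\io(\zeta-\overline\zeta)\,\UU\cdot\nabla\psi+\io\partial_t\Phi\,\big(d-F''(\Phi)\psi\big).\label{rel}
\end{align}

\textbf{The singular term.} Let $\Lambda=1+\|G\|_3+\|\nabla\UU\|_3+\|\Delta\Phi\|_3+\|\partial_t\Phi\|_3\in L^4(0,T)$. By \eqref{gam},
$$\|\zeta-\overline\zeta\|\le\|\gamma\|+C\big(\cE^{1/4}\|\nabla\ww\|^{3/2}+\cE^{1/2}\big).$$
With $\eta$ as in Lemma \ref{mass}, fix $a\in(1-\eta/2,1)$ such that $\max|\Phi|<a$. Set $\beta=F'(\phi)-F'(\phi^a)$, where $\phi^a$ is the truncation of $\phi$ at $\pm a$. Then $|d-\beta|\le C|\psi|$, and $|\psi|\ge1/C$ where $\beta\ne0$. Testing $\zeta=-\Delta\phi+\Delta\Phi+d$ with the nondecreasing function $\pm\beta_\pm$ of $\phi$, we find
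$$\|\beta_\pm\|^2\le\big(\|\zeta-\overline\zeta\|+C\Lambda\|\psi\|_6\big)\|\beta_\pm\|\pm\overline\zeta\io\beta_\pm.$$
Here $\pm\overline\zeta\le\overline{\beta_\pm}+C\|\psi\|$, and $\overline{\beta_\pm}\io\beta_\pm\le\lambda^2\|\beta_\pm\|^2$ by Lemma \ref{mass}(i). Hence
$$\|d\|\le C\big(\|\zeta-\overline\zeta\|+\Lambda\cE^{1/2}\big).$$
Moreover, $|d-F''(\Phi)\psi|\le C|\psi|(|\psi|+|d|)$. Therefore the integrals in \eqref{rel} are bounded by
$$C\Lambda\cE^{1/2}\big(\|\gamma\|+\|\nabla\ww\|+\cE^{1/4}\|\nabla\ww\|^{3/2}\big)+C(\Lambda^2+\|\ba\|_3)\cE.$$
Since $\cE$ is bounded, Young's inequality yields $\cE(t)\le C\int_0^t(\Lambda^4+\|\ba\|_3)\cE$. Gronwall's lemma gives $\cE\equiv0$.
\end{proof}

\section{Mass-Conserving NSAC System: Global Strong Solutions in Three Dimensions}\label{S4}

Fix $q\in(0,1)$. There exists $K=K(\Omega,q)$ for which the following three theorems hold.

\begin{theorem}[Global strong solution for large data]\label{main}
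Assume \eqref{thin}, and let $(\uu_0,\phi_0)$ be a regular initial datum. There exists $\rho^\sharp\in(0,q\rho_1]$, depending on the datum only through $\|\nabla\uu_0\|$, $\|\phi_0\|_{H^2}$ and $\overline{\phi_0}$, with the following property. If $0<\rho_2\le\rho^\sharp$, then problem \eqref{NSAC}-\eqref{bic} has a strong solution on $[0,T]$ for every $T>0$. It satisfies
$$\sup_{t\ge0}\big(\|\nabla\uu(t)\|+\|\uu(t)\|_\infty\big)<\infty,\qquad\sup_{t\ge0}\|\phi(t)\|_\infty<1,$$
and it is the only weak solution with this initial datum.
\end{theorem}

\begin{theorem}[Massless light phase]\label{vac}
Assume \eqref{thin} and $\rho_2=0$. For every regular initial datum there is a pair $(\uu,\phi)$ such that, for all $T>0$,
\begin{gather*}
\uu\in L^\infty(0,\infty;\Vs)\cap L^2(0,T;H^2),\qquad\sqrt{\rho(\phi)}\,\partial_t\uu\in L^2(Q_T),\\
\phi\in W^{2,1}_4(Q_T),\qquad F'(\phi)\in L^4(Q_T),
\end{gather*}
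which solves \eqref{NSAC} almost everywhere and satisfies \eqref{bic}. Here $\partial_t\uu$ is defined on the open set $\{\phi>-1\}$, whose complement is a null set.
\end{theorem}

\begin{theorem}[Separation implies regularity]\label{crit}
Assume \eqref{thin} and $0<\rho_2\le q\rho_1$. Every regular initial datum gives rise to a unique strong solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, then
$$\int_0^{T^*}\|\ln(1+\phi(t))\|_p^r\,\mathrm dt=\infty\qquad\text{whenever}\quad\frac2r+\frac3p=2,\quad\frac32<p\le\infty.$$
In particular, $T^*<\infty$ implies $\liminf_{t\uparrow T^*}\min_{\overline\Omega}\phi(t)=-1$.
\end{theorem}

\begin{remark}
The assumption $\rho_1\ne\rho_2$ is essential to the argument. For matched densities, every Navier-Stokes flow together with a constant $\phi\in(-1,1)$ solves \eqref{NSAC}. In that case separation carries no information on $\uu$.
\end{remark}

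Throughout this section $0<\rho_2\le q\rho_1$ and $|\overline{\phi_0}|\le1-\eta$. We distinguish two kinds of constants.
\begin{itemize}
\item The letter $c$ denotes constants that depend \emph{only on $\Omega$ and $q$}.
\item The letter $C$ denotes constants that may also depend on $\rho_1,\nu,\theta,\theta_0,\eta$ and on the number $R$ in \eqref{R} below, but \emph{not on $\rho_2$}.
\end{itemize}
We have $(1-q)\rho_1\le2b\le\rho_1$. Thus, for $K\ge2/(1-q)$, condition \eqref{thin2} gives
\begin{equation}\label{par}
b\ge1,\qquad bs\le\rho\le cb,\qquad\frac1b+\frac b{\nu^2}\le\frac cK.
\end{equation}

\subsection{Approximate solutions}

\begin{lemma}\label{Fp}
Let $\uu\in L^2(0,T;\Vs)$ be bounded. Let $\phi\in W^{2,1}_4(Q_T)$ solve \eqref{AC} with $\partial_{\n}\phi=0$, $F'(\phi)\in L^4(Q_T)$ and $\|\phi_0\|_\infty<1$. Then, with $C$ independent of $T$,
\begin{equation}\label{Finf}
\|F'(\phi)\|_{L^\infty(Q_T)}\le C\big(1+\|F'(\phi_0)\|_\infty+\|V\|_{L^\infty(Q_T)}\big).
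\end{equation}
Moreover, for every interval $I\subset(0,T)$ of length at most $2$,
\begin{equation}\label{F4}
\|F'(\phi)\|_{L^4(\Omega\times I)}\le C\big(1+\|V\|_{L^4(\Omega\times I)}\big).
\end{equation}
\end{lemma}
\begin{proof}
We write \eqref{AC} as $\dot\phi-\Delta\phi+F'(\phi)=\overline{F'(\phi)}+\overline V-V+\ell$. We estimate $Z=F'(\phi)_+$; the negative part is treated in the same way. Since $\phi$ is continuous, it suffices to prove \eqref{Finf} on intervals $[0,t]$ on which $\max|\phi|<1$. Let $N=\sup_{Q_t}Z$. By Lemma \ref{mass}(ii), the right-hand side of the equation is at most
$$N_1=\lambda N+C\big(1+\|V\|_{L^\infty(Q_T)}\big).$$
Define $k$ by $F'(k)=\max\{N_1,\|F'(\phi_0)\|_\infty\}$. Testing with $(\phi-k)_+$ gives $\phi\le k$. Thus $N\le F'(k)$, and \eqref{Finf} follows because $\lambda<1$.

Next, let $G_0$ be a primitive of $(F'_+)^3$; it is bounded on $(-1,1)$. Testing with $Z^3$ yields
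$$\ddt\overline{G_0(\phi)}+|Z|_4^4\le\big(\lambda|Z|_4+C+C\|V\|_4\big)|Z|_4^3,$$
which implies \eqref{F4}.
\end{proof}

We use the semi-Galerkin scheme of \cite{JLL,GGW}. Let $\mathbb P_n$ be the projection onto the span $\mathbf V_n$ of the first $n$ eigenfunctions of $\A$. We seek $\uu(t)\in\mathbf V_n$ and $\phi$ solving \eqref{AC} and
\begin{equation}\label{Gal}
\mathbb P_n\big(\rho\dot\uu+\Delta\phi\nabla\phi\big)+\nu\A\uu=\mathbf 0,\qquad\partial_{\n}\phi=0,\qquad(\uu,\phi)(0)=(\mathbb P_n\uu_0,\phi_0).
\end{equation}
The mass matrix is positive definite, and $\mathbb P_n(\Delta\phi\nabla\phi)$ depends only on $\nabla\phi\otimes\nabla\phi$. This is therefore an ODE coupled to a semilinear heat equation. Its nonlinearity is locally Lipschitz from $\mathbf V_n\times\{\phi\in W^{1,4}:\|\phi\|_\infty<1\}$ to $\mathbf V_n\times L^4$. The contraction principle and \eqref{MR} give a local solution with $\phi\in W^{2,1}_4$.

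This solution obeys \eqref{energy}, so $\uu$ remains bounded in $\mathbf V_n$. By \eqref{Finf}, $\phi$ stays away from $\pm1$. It then solves a heat equation with bounded drift and source, so it remains bounded in $W^{1,4}$ on finite intervals. Hence the approximate solution is global.

\subsection{A priori estimates}
Let $(\uu,\phi)$ be an approximate solution or a strong solution. In both cases $\uu$ is bounded, $\phi$ is separated from $\pm1$ on compact time intervals, and the momentum equation can be tested with $\partial_t\uu$ and $\A\uu$. This justifies the computations below. Fix $t_0$ and $R$ with
\begin{equation}\label{R}
\|\nabla\uu(t_0)\|+\|\phi(t_0)\|_{X_3}\le R.
\end{equation}
Set $y=1+\|\nabla\uu\|^2$ and $g=1+\|\dot\phi\|^2$. For $t_0<t\le t_0+2$ in the interval of existence, \eqref{energy} gives
\begin{equation}\label{low}
\sup_{[t_0,t]}\io\big(\rho|\uu|^2+|\nabla\phi|^2\big)+\int_{t_0}^tg\le C.
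\end{equation}
Writing $\iint$ for the integral over $\Omega\times(t_0,t)$, we introduce the finite quantities
\begin{gather*}
\cA=\iint\rho|\partial_t\uu|^2,\qquad\cH=\int_{t_0}^t\|\uu\|_{H^2}^2,\qquad\cD=\iint|\nabla^2\phi|^3,\qquad\cS=\iint|S|^3,\\
\cI=\iint s^{1/2}V|\nabla\uu|^2,\qquad\cJ=\iint s^{-1/2}|\nabla s|^2|\nabla\uu|^2,\\
\cN=\rho_2\iint|\uu|^2|\nabla\uu|^2,\qquad\cR=1+\int_{t_0}^tg\,y .
\end{gather*}
Since $\rho=\rho_2+bs$ and $s\le2$,
\begin{equation}\label{conv}
\iint\rho|\uu\cdot\nabla\uu|^2\le c(\cI+\cN),\qquad\iint\rho|\dot\uu|^2\le c(\cA+\cI+\cN).
\end{equation}
The following estimate is the core of the paper. Its only superlinear term is $\cN$, which carries the factor $\rho_2$.

\begin{proposition}\label{key}
If $K=K(\Omega,q)$ is large enough, then
\begin{equation}\label{keyest}
\nu\|\nabla\uu(t)\|^2+\cA+\frac{\nu^2}b\cH+\frac{\cD+\cS}b\le c\,\cN+C\cR.
\end{equation}
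Moreover,
\begin{equation}\label{W3}
\sup_{[t_0,t]}\|\phi\|_{X_3}^3+\|\phi\|^3_{W^{2,1}_3(\Omega\times(t_0,t))}\le c\,\cS+C.
\end{equation}
\end{proposition}

\begin{proof}
We shall repeatedly use that $s^\alpha W_+$ is bounded for each $\alpha>0$, and that
\begin{equation}\label{dV}
|\nabla V|\le\sqrt{2bV}\,|\nabla\uu|,\qquad|\dot V|\le\sqrt{2bV}\,|\dot\uu|.
\end{equation}
Since $V\le|S|+W_+$, we also have
\begin{equation}\label{sV}
\io s^{1/2}V^3\le c\|S\|_3^3+C.
\end{equation}

\textbf{Step 1. The Lagrange multiplier in $L^2$.} Testing \eqref{AC} with $1-\phi^2$, we get
$$\overline S\io(1-\phi^2)=\io(1-\phi^2)\big(\dot\phi+V+F'(\phi)-\ell\big)-2\io\phi|\nabla\phi|^2.$$
Here $(1-\phi^2)V\le\rho|\uu|^2$, and $(1-\phi^2)F'(\phi)$ is bounded. By \eqref{low} and Lemma \ref{mass}(iii),
\begin{equation}\label{Sbar}
|\overline S|^2\le Cg.
\end{equation}

\textbf{Step 2. The convective term of the heavy fluid.} Let $h=\frac23s^{3/2}$. Testing \eqref{AC} with $s^{1/2}|\nabla\uu|^2$ and using \eqref{Sbar}, we obtain
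\begin{align*}
&\io\dot h|\nabla\uu|^2+\frac12\io s^{-1/2}|\nabla s|^2|\nabla\uu|^2+\io s^{1/2}V|\nabla\uu|^2\\
&\quad=-\io s^{1/2}\nabla s\cdot\nabla|\nabla\uu|^2+\io s^{1/2}(W+\overline S+\ell)|\nabla\uu|^2\\
&\quad\le2\io s^{1/2}|\nabla s||\nabla\uu||\nabla^2\uu|+Cgy.
\end{align*}
Because $\uu$ vanishes on $\partial\Omega$, we have (by mollifying $\uu$ in time)
$$\io\dot h|\nabla\uu|^2=\ddt\io h|\nabla\uu|^2+2\io\big(h\Delta\uu+s^{1/2}\nabla s\cdot\nabla\uu\big)\cdot\partial_t\uu-\io h\,\uu\cdot\nabla|\nabla\uu|^2.$$
Note that $\partial_t\uu$ only occurs together with a positive power of $s$, and that $\iint s|\partial_t\uu|^2\le\cA/b$. We integrate in time and apply the Cauchy-Schwarz inequality, using $s\le2$ and $b\ge1$. This gives
$$\cI+\tfrac12\cJ\le c\big(\cJ^{1/2}+\cH^{1/2}\big)\big(\cH+\cA/b\big)^{1/2}+c\,\cI^{1/2}\cH^{1/2}+C\cR.$$
Hence
\begin{equation}\label{Hardy}
\cI+\cJ\le c\Big(\cH+\frac\cA b\Big)+C\cR.
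\end{equation}

\textbf{Step 3. The Lagrange multiplier in $L^3$.} We claim that
\begin{equation}\label{Sbar3}
\int_{t_0}^t|\overline S|^3\le C\cR+C\Big(\iint\rho|\dot\uu|^2\Big)^{1/2}.
\end{equation}
Set $Z_1=F'(\phi)_+$, $Z_2=(W-V)_+$, $z_i=|Z_i|_3$, and
$$k_1=(\overline S)_++2\theta_0,\qquad k_2=(\overline S)_-+2\theta_0.$$
We have $-Z_2\le S\le V+Z_1$, $Z_2\le F'(\phi)_-$ and $\overline V\le Cy$. Lemma \ref{mass}(ii) therefore gives $k_i\le\lambda z_i+Cy$. Either $k_i\le\frac{1+\lambda}2z_i$, or else $z_i\le2k_i$ and $k_i\le Cy$. Since $k_i^2\le Cg$, in both cases
\begin{equation}\label{kz}
k_iz_i^2\le\frac{1+\lambda}2z_i^3+Cgy,\qquad k_i^3\le z_i^3+Cgy.
\end{equation}

We first test \eqref{AC} with $Z_1^2$. The Laplacian gives a nonnegative term, and $SZ_1^2\ge Z_1^3$. Denoting by $G_1$ a bounded primitive of $(F'_+)^2$, we find
\begin{equation}\label{z1}
\ddt\overline{G_1(\phi)}+z_1^3\le k_1z_1^2.
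\end{equation}

Next we test \eqref{AC} with $-Z_2^2$, noting that $-SZ_2^2=Z_2^3$. We have $1/F''(\phi)\le2s/\theta$ and $sZ_2V\le sW_+^2\le C$. By \eqref{dV},
$$\io\Delta\phi\,Z_2^2=2\io Z_2\big(F''(\phi)|\nabla s|^2+\nabla s\cdot\nabla V\big)\ge-\io\frac{Z_2|\nabla V|^2}{2F''(\phi)}\ge-Cy.$$
Regard $W$ as a function of $s$, and define the bounded function
$$G_2(s,V)=\int_0^s(W(\tau)-V)_+^2\,\mathrm d\tau.$$
Then $\dot\phi Z_2^2=\dot G_2-\partial_VG_2\,\dot V$, and
$$|\partial_VG_2\,\dot V|\le C|\dot\uu|\int_0^sW_+(\tau)^{3/2}\,\mathrm d\tau\le C\sqrt\rho\,|\dot\uu|.$$
Consequently,
\begin{equation}\label{z2}
-\ddt\overline{G_2(s,V)}+z_2^3\le k_2z_2^2+Cy+C\|\sqrt\rho\,\dot\uu\|.
\end{equation}
We integrate \eqref{z1} and \eqref{z2} in time. The first inequality in \eqref{kz} bounds $\int(z_1^3+z_2^3)$ by the right-hand side of \eqref{Sbar3}. The second one then proves the claim.

\smallskip
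\textbf{Step 4. The net sink $S$.} We test \eqref{AC} with $V^2-W|W|$. This function equals $\omega S$, where $\omega=V+W$ if $W\ge0$, and $\omega=(V^2+W^2)/(V+|W|)$ if $W<0$. In both cases
$$\tfrac12|S|\le\omega\le2V+|S|.$$
Let $G_3$ be a bounded primitive of the increasing function $F'|F'|$. Then
\begin{align*}
\io(\dot\phi-\Delta\phi)(-W|W|)&\ge\ddt\io G_3(\phi),\\
\io(\dot\phi-\Delta\phi)V^2&=\ddt\io sV^2-2\io sV\dot V+2\io V\nabla s\cdot\nabla V.
\end{align*}
By \eqref{dV} and \eqref{sV},
$$\iint\big(sV|\dot V|+V|\nabla s||\nabla V|\big)\le c\,(\cS+C)^{1/2}\Big(\iint\rho|\dot\uu|^2+b\cJ\Big)^{1/2}.$$
With $k=|\overline S|+2\theta_0$, the right-hand side of \eqref{AC} contributes at most
$$k\io\omega|S|\le\frac12\io\omega S^2+\frac{k^2}2\io(2V+|S|)\le\frac12\io\omega S^2+\frac18\|S\|_3^3+Ck^3+Cgy.$$
We integrate in time, using $\frac12\omega S^2\ge\frac14|S|^3$ and $\io sV^2(t_0)\le C$. In view of \eqref{Sbar3} and Young's inequality, we get $\cS\le c\iint\rho|\dot\uu|^2+cb\cJ+C\cR$. By \eqref{conv},
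\begin{equation}\label{Sest}
\cS\le c\,(\cA+\cI+\cN)+cb\,\cJ+C\cR.
\end{equation}

\textbf{Step 5. Second derivatives of $\phi$.} Lemma \ref{LVlem}, \eqref{sV} and $b\ge1$ give
$$\iint|\uu\cdot\nabla\phi|^3\le\Big(\iint s^3|\uu|^6\Big)^{1/2}\Big(\iint\frac{|\nabla s|^6}{s^3}\Big)^{1/2}\le c\,(\cS+C)^{1/2}\cD^{1/2}.$$
We apply \eqref{MR} with $p=3$ to $\partial_t\phi-\Delta\phi=\overline S-S+\ell-\uu\cdot\nabla\phi$ and absorb $\cD^{1/2}$. This proves \eqref{W3}. In particular, $\cD\le c\,\cS+C$.

\smallskip
\textbf{Step 6. The momentum equation.} By H\"older's inequality and Lemma \ref{LVlem},
$$\iint\frac{|\Delta\phi\nabla\phi|^2}\rho\le\frac1b\iint|\Delta s|^2\frac{|\nabla s|^2}s\le\frac cb\,\cD.$$
Testing the momentum equation with $\partial_t\uu$ and using \eqref{conv}, we obtain
$$\nu\|\nabla\uu(t)\|^2+\cA\le c\Big(\cI+\cN+\frac\cD b\Big)+C.$$
Testing it with $\A\uu$ gives $\nu\|\A\uu\|\le\|\rho\dot\uu\|+\|\Delta\phi\nabla\phi\|$. Since $\rho\le cb$, it follows that
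$$\frac{\nu^2}b\cH\le c\Big(\cA+\cI+\cN+\frac\cD b\Big).$$

\textbf{Step 7. Conclusion.} Put $\cM=\cI+\cJ+(\cD+\cS)/b$. Step 6 shows that
\begin{equation}\label{mom}
\nu\|\nabla\uu(t)\|^2+\cA+\frac{\nu^2}b\cH\le c\,(\cM+\cN)+C.
\end{equation}
On the other hand, \eqref{Hardy}, \eqref{Sest} and Step 5 give
$$\cM\le c\Big(\cH+\frac\cA b+\cN\Big)+C\cR.$$
Inserting \eqref{mom}, we arrive at
$$\cM\le c\Big(\frac b{\nu^2}+\frac1b\Big)\cM+c\,\cN+C\cR.$$
By \eqref{par}, the coefficient of $\cM$ on the right is at most $\frac12$ if $K=K(\Omega,q)$ is large. Together with \eqref{mom}, this proves \eqref{keyest}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{pfmain}

\textbf{Bounds on an interval of fixed length.} Consider the approximate solutions. We have
$$\io|\uu|^2|\nabla\uu|^2\le\|\uu\|_6^2\|\nabla\uu\|_3^2\le c\|\nabla\uu\|^3\|\uu\|_{H^2}.$$
Hence $c\,\cN\le\frac{\nu^2}{2b}\cH+C\rho_2^2\int_{t_0}^ty^3$, and \eqref{keyest} implies
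$$y(t)+\cA+\cH+\cS\le C+C\int_{t_0}^t\big(g+\rho_2^2y^2\big)y.$$
As long as $\rho_2^2\int_{t_0}^ty^2\le2$, Gronwall's lemma and \eqref{low} give $y(t)\le C_*$. Here $C_*=C_*(R)$ is independent of $n$ and $\rho_2$. By continuity, this bound holds on $[t_0,t_0+T_0]$, where
\begin{equation}\label{T0}
T_0=\min\big\{2,\ (\rho_2C_*(R))^{-2}\big\}.
\end{equation}
On this interval, by \eqref{W3},
\begin{equation}\label{unif}
\sup\big(\|\nabla\uu\|+\|\phi\|_{X_3}\big)+\cA+\cH+\|\phi\|_{W^{2,1}_3}\le C.
\end{equation}

\textbf{Bounds for all times.} By \eqref{energy}, for each integer $j\ge1$ there is $t_j\in(j-1,j)$ at which \eqref{AC} holds and
$$\nu\|\nabla\uu(t_j)\|^2+\|\dot\phi(t_j)\|^2\le E(0)+\theta_0|\Omega|.$$
Testing \eqref{AC} with $-\Delta\phi$ gives $\|\Delta\phi\|\le\|\dot\phi\|+\|V\|+\|\ell\|$, where $\|V\|\le cb\|\nabla\uu\|^2$. Thus \eqref{R} holds at the times $0,t_1,t_2,\dots$ with one and the same $R$. This $R$ is independent of $n$ and $\rho_2$, and depends on the datum only through $\|\nabla\uu_0\|$ and $\|\phi_0\|_{H^2}$. We define
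$$\rho^\sharp=\min\Big\{q\rho_1,\ \frac1{2C_*(R)}\Big\}.$$
If $\rho_2\le\rho^\sharp$, then $T_0=2$. Since $[j,j+1]\subset[t_j,t_j+2]$, the bound \eqref{unif} holds on every time interval of length one.

By interpolation, $\uu$ is bounded in $L^{10}$ on each of the corresponding cylinders. Hence $V$ is bounded in $L^5$ and, by \eqref{F4}, $F'(\phi)$ is bounded in $L^4$. Also, $\nabla\phi$ is bounded in $L^{15/2}$, so $\uu\cdot\nabla\phi$ is bounded in $L^4$. Now \eqref{MR} gives
\begin{equation}\label{W4}
\|\phi\|_{W^{2,1}_4(Q_T)}+\|F'(\phi)\|_{L^4(Q_T)}\le C(T,\phi_0),
\end{equation}
again uniformly in $n$ and $\rho_2$.

\smallskip
\textbf{Passage to the limit.} Fix $\rho_2>0$. Then $\uu_n$ is bounded in $W^{2,1}_2(Q_T)$. By the Aubin-Lions lemma, along a subsequence, $\uu_n\to\uu$ in $L^2(0,T;\Vs)$, $\phi_n\to\phi$ uniformly, and $\nabla\phi_n\to\nabla\phi$ in $L^4(Q_T)$. Fatou's lemma and \eqref{W4} show that $|\phi|<1$ a.e., and so $F'(\phi_n)\rightharpoonup F'(\phi)$ in $L^4(Q_T)$. The limit solves \eqref{NSAC}-\eqref{bic} and inherits the above bounds.

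\smallskip
\textbf{Boundedness and separation.} The velocity solves \eqref{Stokes} with $\varrho=\rho(\phi)$ and $\ff=-\rho\,\uu\cdot\nabla\uu-\Delta\phi\nabla\phi$. By \eqref{W4}, $\nabla\phi\in L^{20}(Q_T)$, so that $\Delta\phi\nabla\phi\in L^{10/3}(Q_T)$. Since $\uu\in L^{10}$ and $\nabla\uu\in L^{10/3}$, we get $\ff\in L^{5/2}$, and hence $\uu\in W^{2,1}_{5/2}$. Then $\nabla\uu\in L^5$ and $\ff\in L^3$. Therefore $\uu\in W^{2,1}_3(Q_T)\subset L^\infty(Q_T)$.

We can repeat \eqref{W4} and these two steps on $(j-1,j+1)$, after multiplying the unknowns by cut-off functions of time. This bounds $\|\uu\|_{L^\infty(\Omega\times(j,j+1))}$ independently of $j$. By \eqref{Finf}, $\sup_{t\ge0}\|\phi(t)\|_\infty<1$. Thus $(\uu,\phi)$ is a strong solution on every $[0,T]$, and uniqueness follows from Theorem \ref{WS}. \hfill$\square$

\subsection{Proof of Theorem \ref{vac}}
Let $(\uu_k,\phi_k)$ be the solutions given by Theorem \ref{main} for a sequence $\rho_2\to0$. The bounds \eqref{unif} and \eqref{W4} do not depend on $k$. Along a subsequence, $\uu_k\rightharpoonup\uu$ in $L^2(0,T;H^2)$, and $\phi_k$, $\nabla\phi_k$, $F'(\phi_k)$ converge as above. In particular, the open set $O=\{\phi>-1\}$ has full measure.

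On compact subsets of $O$ the densities $\rho_k$ are bounded below for large $k$. There $\partial_t\uu_k$ is bounded in $L^2$, and $\uu_k$ converges strongly in $L^2$ by Rellich's theorem. The bound in $L^{10}(Q_T)$ then gives $\uu_k\to\uu$ in $L^p(Q_T)$ for all $p<10$. The sequence $\sqrt{\rho_k}\,\partial_t\uu_k$ is bounded in $L^2(Q_T)$, and its weak limit equals $\sqrt\rho\,\partial_t\uu$ on $O$. We can thus pass to the limit in every term of \eqref{NS}-\eqref{AC}.

Finally, $\phi$ stays away from $-1$ on $\overline\Omega\times[0,\tau]$ for some $\tau>0$. Hence $\partial_t\uu_k$ is bounded in $L^2(Q_\tau)$, and the initial datum is attained. \hfill$\square$

\subsection{Proof of Theorem \ref{crit}}
For any $0<\rho_2\le q\rho_1$, the argument of Section \ref{pfmain} gives a strong solution on $[0,T_0]$, with $T_0$ as in \eqref{T0}. This time depends on the datum only through $\eta$ and a bound for $\|\nabla\uu_0\|+\|\phi_0\|_{X_3}$. By Theorem \ref{WS}, there is a unique maximal strong solution.

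Suppose that $T^*<\infty$ and that the integral in the statement is finite. Then $W_+\in L^r(0,T^*;L^p(\Omega))$. Fix $t_0\in[0,T^*)$ with $T^*-t_0\le2$, and set $B=\io V|\nabla\uu|^2$, so that $\cN\le c\int_{t_0}^tB$. An integration by parts gives
$$\|\nabla\uu\|_3^3\le c\io|\uu||\nabla\uu||\nabla^2\uu|\le c\,(B/b)^{1/2}\|\uu\|_{H^2}.$$
Since $V\le|S|+W_+$, we have $B\le\|S\|_3\|\nabla\uu\|_3^2+\io W_+|\nabla\uu|^2$. Young's inequality yields
$$B\le c\,b^{-1/2}\|S\|_3^{3/2}\|\uu\|_{H^2}+2\io W_+|\nabla\uu|^2.$$
By H\"older's inequality and interpolation,
$$\io W_+|\nabla\uu|^2\le c\|W_+\|_p\|\nabla\uu\|^{2-3/p}\|\uu\|_{H^2}^{3/p}.$$
Consequently, for every $\delta>0$,
$$\cN\le\Big(c\frac{\sqrt b}\nu+\delta\Big)\Big(\frac\cS b+\frac{\nu^2}b\cH\Big)+C(\delta,p)\int_{t_0}^t\|W_+\|_p^r\,y.$$
We enlarge $K(\Omega,q)$ if necessary and take $\delta$ small. By \eqref{par}, the first term is then absorbed in \eqref{keyest}, and
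$$y(t)+\cS\le C+C(p)\int_{t_0}^t\big(g+\|W_+\|_p^r\big)y.$$
Gronwall's lemma and \eqref{W3} show that $\|\nabla\uu\|+\|\phi\|_{X_3}$ is bounded on $[t_0,T^*)$. For almost every $t_1<T^*$, the pair $(\uu,\phi)(t_1)$ is a regular initial datum. Its existence time \eqref{T0} is bounded below independently of $t_1$. Taking $t_1$ close to $T^*$, we extend the solution beyond $T^*$, which is a contradiction. \hfill$\square$

\section{Conclusions and Future Developments}\label{S5}

We have shown that, for thin interfaces, the coupling term $\rho'(\phi)|\uu|^2/2$ controls both the inertia of the heavy fluid and the capillary force in three dimensions. The only possible source of singularities is the inertia of the light fluid. The following questions remain open.

$\bullet$ Can condition \eqref{thin} be removed, and can the viscosity depend on $\phi$? In both cases our estimates produce scale-invariant terms whose coefficients are no longer small.

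$\bullet$ For $\rho_2=0$, we have not proved that the solution of Theorem \ref{vac} is unique, or that it stays away from the vacuum state $\phi=-1$. By \eqref{Finf}, the latter would follow from a bound for $\|\uu\|_\infty$ that is uniform in $\rho_2$.

$\bullet$ The threshold $\rho^\sharp$ depends on the data. Removing this dependence appears to require progress on the Navier-Stokes equations themselves, which govern the flow in the pure light phase.

\begin{thebibliography}{99}

\bibitem{AGGi} H. Abels, H. Garcke, A. Giorgini, \emph{Global regularity and asymptotic stabilization for the incompressible Navier-Stokes-Cahn-Hilliard model with unmatched densities}, arXiv:2209.10836.

\bibitem{AGG} H. Abels, H. Garcke, G. Gr\"un, \emph{Thermodynamically consistent, frame indifferent diffuse interface models for incompressible two-phase flows with different densities}, Math. Models Methods Appl. Sci. \textbf{22} (2012), 1150013.

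\bibitem{D} R. Danchin, \emph{Density-dependent incompressible fluids in bounded domains}, J. Math. Fluid Mech. \textbf{8} (2006), 333--381.

\bibitem{GLW} H. Garcke, M. Lv, H. Wu, \emph{On a thermodynamically consistent diffuse interface model for incompressible two-phase flows with unmatched densities: Energy equality and Lyapunov stability}, arXiv:2603.26020.

\bibitem{GKL} M.-H. Giga, A. Kirshtein, C. Liu, \emph{Variational modeling and complex fluids}, in: Handbook of Mathematical Analysis in Mechanics of Viscous Fluids, Springer, 2018.

\bibitem{G} A. Giorgini, \emph{Existence and stability of strong solutions to the Abels-Garcke-Gr\"un model in three dimensions}, arXiv:2112.01151.

\bibitem{GGW} A. Giorgini, M. Grasselli, H. Wu, \emph{On the mass-conserving Allen-Cahn approximation for incompressible binary fluids}, J. Funct. Anal. \textbf{283} (2022), 109631; arXiv:2005.07236.

\bibitem{HM} R. Ho\v sek, V. M\'acha, \emph{Weak-strong uniqueness for Navier-Stokes/Allen-Cahn system}, Czechoslovak Math. J. \textbf{69} (2019), 837--851.

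\bibitem{HLZ} X. Huang, J. Li, R. Zhang, \emph{Global large strong solution of the 3D inhomogeneous Navier-Stokes equations with density-dependent viscosity}, arXiv:2408.00333.

\bibitem{JLL} J. Jiang, Y. Li, C. Liu, \emph{Two-phase incompressible flows with variable density: An energetic variational approach}, Discrete Contin. Dyn. Syst. \textbf{37} (2017), 3243--3284.

\bibitem{JLM} N. Jiang, Y.-L. Luo, D. Ma, \emph{On the initial-boundary value problem of two-phase incompressible flows with variable density in smooth bounded domain}, arXiv:2303.04363.

\bibitem{LSU} O.A. Ladyzhenskaya, V.A. Solonnikov, N.N. Ural'ceva, \emph{Linear and Quasilinear Equations of Parabolic Type}, American Mathematical Society, 1968.

\bibitem{LDH} Y. Li, S. Ding, M. Huang, \emph{Blow-up criterion for an incompressible Navier-Stokes/Allen-Cahn system with different densities}, Discrete Contin. Dyn. Syst. Ser. B \textbf{21} (2016), 1507--1523.

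\bibitem{LY} Y. Li, W. Ye, \emph{Well-posedness of the nonhomogeneous incompressible Navier-Stokes/Allen-Cahn system}, arXiv:2503.03279.

\bibitem{LV} P.-L. Lions, C. Villani, \emph{R\'egularit\'e optimale de racines carr\'ees}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{321} (1995), 1537--1541.

\bibitem{PS} J. Pr\"uss, G. Simonett, \emph{Moving Interfaces and Quasilinear Parabolic Evolution Equations}, Birkh\"auser, 2016.

\bibitem{Simon} B. Simon, \emph{Schr\"odinger semigroups}, Bull. Amer. Math. Soc. \textbf{7} (1982), 447--526.

\end{thebibliography}

\end{document}
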